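\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}

\title{\sc Pell's equation and simultaneous multiplicative approximation to a real and a $p$-adic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf R\'esum\'e.} Bugeaud et de Mathan ont \'etabli une forme quantitative de la conjecture d'Einsiedler et Kleinbock lorsque l'un des deux nombres est quadratique et que l'autre n'annule pas son polyn\^ome minimal. Nous en pr\'esentons une d\'emonstration courte et \'el\'ementaire, fond\'ee sur un changement de variable qui ram\`ene le probl\`eme \`a l'\'equation de Pell.

{\bf Abstract.} Bugeaud and de Mathan established a quantitative form of the Einsiedler--Kleinbock conjecture when one of the two numbers is quadratic and the other is not a root of its minimal polynomial. We present a short and elementary proof, based on a change of variable which reduces the problem to Pell's equation.

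\medskip
{\bf Keywords} Littlewood-type problems. Pell's equation. $p$-adic approximation.

\section{Introduction}

Fix a prime $p$, and equip $\Q_p$ with the absolute value for which $|p|_p=1/p$. According to a conjecture of Einsiedler and Kleinbock \cite{EK}, the equality
\begin{equation}
\inf_{q,r\in\Z\setminus\{0\}}|q|\,|q\alpha-r|\,|q\beta-r|_p=0 \tag{EK}
\end{equation}
should hold for all $(\alpha,\beta)\ne(0,0)$ in $\R\times\Q_p$. They showed that it holds outside a set of Hausdorff dimension zero. The more demanding condition
\begin{equation}
\inf_{q,r\in\Z\setminus\{0\}}\max\{|q|,|r|\}\,|q\alpha-r|\,|q\beta-r|_p=0 \tag{EK+}
\end{equation}
does have exceptions: it fails whenever $\alpha$ and $\beta$ are quadratic numbers with the same minimal polynomial \cite{Ba,BaBu}. Uniform variants of both conditions are studied in \cite{Sch}.

Bugeaud and de Mathan \cite{BM} proved that there is no other exception in which $\alpha$ or $\beta$ is quadratic. The case $\beta=0$ goes back to de Mathan and Teuli\'e \cite{dMT}, and the case $\alpha=0$ to de Mathan (see the references in \cite{BM}). For quadratic $\alpha$, a closely related qualitative statement, phrased in terms of periodic words, had been obtained by Badziahin \cite[Theorem 1]{Ba}, whose work uses $p$-adic logarithms in the manner of \cite{BDM}.

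This note gives a simpler proof of the two main theorems of \cite{BM}. We state them in the strongest form obtained there, in which the real and the $p$-adic errors are bounded separately. Throughout, we write
$$H=\max\{|Q|,|R|\}.$$
The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $p$, $\alpha$ and $\beta$.

\begin{Theorem}[Bugeaud and de Mathan]\label{T1}
Suppose that $f\in\Z[X]$ is irreducible of degree $2$, and that $(\alpha,\beta)\in\R\times\Q_p$ satisfies $f(\beta)=0$ and $f(\alpha)\ne0$. Then the system
\begin{equation}\label{S1}
|Q\alpha-R|\ll\frac{H}{\log H},\qquad |Q\beta-R|_p\ll\frac1{H^2}
\end{equation}
has infinitely many solutions $(Q,R)\in\Z^2$.
\end{Theorem}

In the second theorem, the two numbers exchange their roles.

\begin{Theorem}[Bugeaud and de Mathan]\label{T2}
Suppose that $f\in\Z[X]$ is irreducible of degree $2$, and that $(\alpha,\beta)\in\R\times\Q_p$ satisfies $f(\alpha)=0$ and $f(\beta)\ne0$. Then the system
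\begin{equation}\label{S2}
|Q\alpha-R|\ll\frac1H,\qquad |Q\beta-R|_p\ll\frac1{\log H}
\end{equation}
has infinitely many solutions $(Q,R)\in\Z^2$.
\end{Theorem}

In either case, multiplying the two inequalities gives
$$\liminf_{H\to+\infty}\ H\log H\,|Q\alpha-R|\,|Q\beta-R|_p<+\infty.$$
Condition (EK+) follows, since $QR\ne0$ for all solutions with $H$ large. Indeed, $QR=0$ forces $|Q\beta-R|_p\gg1/H$ in Theorem \ref{T1}, and $|Q\alpha-R|\gg H$ in Theorem \ref{T2}.

The proofs in \cite{BM} follow the method of Peck \cite{Pe}, of which a geometric account has recently been given in \cite{DFH}. The integers $Q$ and $R$ are traces formed from a unit or a $p$-unit and from a multiplier $\gamma$, and three separate constructions are made. Two of them give Theorem \ref{T1}, for imaginary and for real fields; they use the rank of the group of $p$-units and a theorem of Khintchine. The third gives Theorem \ref{T2}; it uses the logarithm in an extension of $\Q_p$, and a Galois argument to show that a quotient of logarithms lies in $\Q_p$.

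We keep from \cite{BM} the idea of taking powers of a unit and choosing the exponent by inhomogeneous approximation. The simplification comes from first moving the pair $(\alpha,\beta)$. One explicit homography, which replaces all the choices of $\gamma$, turns the quadratic number into $1/\sqrt D$ and makes the other number as small as we please. The fractions $R/Q$ can then be taken to be the slopes $y/x$ of points on the conic $x^2-Dy^2=1$. For Theorem \ref{T1}, a single argument now covers both signs of $D$. For Theorem \ref{T2}, it is enough to count residue classes, and no $p$-adic logarithm or extension of $\Q_p$ appears.

Only two classical theorems are quoted (see \cite{HW}). The first is that Pell's equation $x^2-Dy^2=1$ has a solution in positive integers for every positive nonsquare integer $D$. The second is Dirichlet's theorem: for every real irrational $\lambda$, there are reduced fractions $a/b$, with $b$ arbitrarily large, such that $|\lambda-a/b|<1/b^2$.

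\section{Proof of Theorem 1.1}

We begin with the change of variable, which serves for both theorems. Let $\xi$ be whichever of $\alpha$, $\beta$ is a root of $f$, and let $\eta$ be the other one. Put
$$\delta=f'(\xi),\qquad D=\delta^2.$$
Then $D$ is the discriminant of $f$, so it is an integer and not the square of an integer.

\begin{Lemma}\label{red}
Let $V$ be a neighbourhood of $0$ in the field, $\R$ or $\Q_p$, in which $\eta$ is taken. In proving Theorem \ref{T1} or Theorem \ref{T2}, we may replace $\xi$ by $1/\delta$ and $\eta$ by a suitable element of $V$.
\end{Lemma}

\begin{proof}
Let $M(X)=(aX+b)/(cX+d)$ be a homography with integer coefficients and $ad-bc\ne0$, having no pole at $\alpha$ or $\beta$. If $Q'=cR+dQ$ and $R'=aR+bQ$, then
$$Q'M(X)-R'=\frac{ad-bc}{cX+d}\,(QX-R),\qquad \max\{|Q'|,|R'|\}\asymp H.$$
Applying this to $M$ and to $M^{-1}$, we see that the conclusion of either theorem holds for $(\alpha,\beta)$ if and only if it holds for $(M(\alpha),M(\beta))$.

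For $\rho\in\Q$, take
$$M(X)=\frac{\rho-X}{2f(\rho)+f'(\rho)(X-\rho)}.$$
Its coefficients are rational, and its determinant is $-2f(\rho)\ne0$. As $f$ has degree $2$ and vanishes at $\xi$, we have $2f(\rho)=(\rho-\xi)(f'(\rho)+f'(\xi))$, whence $M(\xi)=1/\delta$. Now let $\rho$ tend to $\eta$. The numerator of $M(\eta)$ tends to $0$ and its denominator tends to $2f(\eta)\ne0$, so that $M(\eta)$ eventually lies in $V$.
\end{proof}

In the rest of this section $\xi=\beta$, and thus $\delta\in\Z_p$.

\subsection{Two elementary lemmas.}

The first lemma solves Pell's equation in $\Z[1/p]$, whatever the sign of $D$. Its proof is Dirichlet's box argument for the ordinary Pell equation, carried over to $\Q_p$.

\begin{Lemma}\label{unit}
There are $x,y\in\Z[1/p]$ such that
$$x^2-Dy^2=1,\qquad x\ge0,\qquad |x-y\delta|_p<1.$$
\end{Lemma}

\begin{proof}
Let $A$ be the subring $\Z[1/p][\delta]$ of $\Q_p$, and let $z\mapsto\bar z$ be its automorphism sending $\delta$ to $-\delta$. For each $n\ge1$, two of the $(p^n+1)^2$ numbers $a+b\delta$, with integers $0\le a,b\le p^n$, are congruent modulo $p^{2n}\Z_p$. Dividing their difference by $p^n$, we get a nonzero element $z_n$ of $A$ with $|z_n|_p\le p^{-n}$ and $|\bar z_n|_p\le p^n$, whose coordinates in the basis $1,\delta$ lie in $[-1,1]$. Its norm $z_n\bar z_n$ is therefore a nonzero element of $\Z[1/p]\cap\Z_p=\Z$, of absolute value at most $1+|D|$.

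Since $A/kA$ is finite for every integer $k\ne0$, there are infinitely many $n$ for which the $z_n$ have the same norm $k$ and the same class modulo $kA$. Choose two such indices $m,n$ with $|z_n|_p<|z_m|_p$. Then
$$u=\frac{z_n}{z_m}=1+\bar z_m\,\frac{z_n-z_m}{k}$$
belongs to $A$, has norm $1$, and satisfies $|u|_p<1$. Write $\pm u=x-y\delta$, with the sign chosen so that $x\ge0$.
\end{proof}

The second lemma goes back to Chebyshev. We include the usual proof (compare \cite[Theorem 440]{HW}).

\begin{Lemma}\label{cheb}
Let $\lambda,\mu$ be real numbers, with $\lambda$ irrational. There are integers $m,n$, with $n>0$ arbitrarily large, such that $|n\lambda-m-\mu|<6/n$.
\end{Lemma}

\begin{proof}
Take $a/b$ as in Dirichlet's theorem. Since $a$ and $b$ are coprime, we can solve $an-bm=\lfloor b\mu\rfloor$ with $b\le n<2b$. Then $|n\lambda-m-\mu|<n/b^2+1/b<3/b<6/n$.
\end{proof}

\subsection{Construction of the approximations.}

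The functions
$$C(t)=\cosh(t\sqrt D),\qquad S(t)=\frac{\sinh(t\sqrt D)}{\sqrt D}\qquad(t\in\R)$$
are real-valued for both signs of $D$. Every real solution of $x^2-Dy^2=1$ with $x\ge0$ is of the form $(C(t),S(t))$, and
$$C(t\pm t')=C(t)C(t')\pm DS(t)S(t'),\qquad S(t\pm t')=S(t)C(t')\pm C(t)S(t').$$
These formulas show that $G=\{t\in\R: C(t),S(t)\in\Z[1/p]\}$ is a subgroup of $\R$, and that
$$\chi(t)=C(t)-S(t)\delta$$
defines a homomorphism from $G$ to $\Q_p^\times$.

The function $S/C$ vanishes at $0$ with derivative $1$, so its values cover a neighbourhood of $0$. By Lemma \ref{red}, we may thus assume that
$$\beta=1/\delta,\qquad \alpha=S(\tau)/C(\tau)\quad\hbox{for some }\tau\in\R.$$

Lemma \ref{unit} provides $\theta\in G$ with $|\chi(\theta)|_p=1/P$, where $P>1$ is a power of $p$. There is also $T>0$ such that $C(T)$ and $S(T)$ are integers: use Pell's equation if $D>0$, and take $T=2\pi/\sqrt{|D|}$ if $D<0$. Both $\chi(T)$ and its inverse $\chi(-T)$ lie in $\Z_p$, so $|\chi(T)|_p=1$ and
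\begin{equation}\label{val}
|\chi(n\theta-mT)|_p=P^{-n}\qquad(m,n\in\Z).
\end{equation}
In particular, $n\theta-mT\ne0$ for $n\ne0$, which means that $\theta/T$ is irrational. Lemma \ref{cheb}, applied to $\theta/T$ and $\tau/T$, gives elements $t=n\theta-mT$ of $G$, with $n$ arbitrarily large, such that
\begin{equation}\label{near}
|t-\tau|<6T/n.
\end{equation}
For each of them, put
\begin{align*}
Q&=2DP^nC(t)=DP^n\bigl(\chi(-t)+\chi(t)\bigr),\\
R&=2DP^nS(t)=\delta P^n\bigl(\chi(-t)-\chi(t)\bigr).
\end{align*}
These numbers lie in $\Z[1/p]$ because $t\in G$, and in $\Z_p$ by \eqref{val}. Hence they are integers. By \eqref{near}, the point $(C(t),S(t))$ tends to $(C(\tau),S(\tau))\ne(0,0)$, so $H\asymp P^n$. The smooth function $\alpha C-S$ vanishes at $\tau$, and therefore \eqref{near} and \eqref{val} give
\begin{align*}
|Q\alpha-R|&=2|D|P^n\,|\alpha C(t)-S(t)|\ll\frac{P^n}{n}\ll\frac H{\log H},\\
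|Q\beta-R|_p&=|2\delta P^n\chi(t)|_p\le P^{-2n}\ll\frac1{H^2}.
\end{align*}
This is \eqref{S1}, and Theorem \ref{T1} follows.\qed

\section{Proof of Theorem 1.2}

Now $\xi=\alpha$, so $\delta$ is real and $D>0$. Pell's equation for $p^2D$ gives integers $x,y$ with
$$x^2-Dy^2=1,\qquad p\mid y,\qquad x>0,\qquad y\delta>0.$$
By Lemma \ref{red}, we may assume that
$$\alpha=1/\delta,\qquad \beta\in y\Z_p.$$
Put $\eps=x+y\delta>1$, and for $n\ge0$ define integers $x_n,y_n$ by $\eps^{\pm n}=x_n\pm y_n\delta$. Since $p\mid y_n$ and $x_n^2-Dy_n^2=1$, we have $|x_n|_p=1$. The next lemma is a form of Lucas's law of repetition \cite{Lu}. It holds for every $p$, including $p=2$.

\begin{Lemma}\label{iso}
For $n>m\ge0$, we have
$$\left|\frac{y_n}{x_n}-\frac{y_m}{x_m}\right|_p=|(n-m)y|_p.$$
\end{Lemma}

\begin{proof}
From $\eps^n\eps^{-m}=\eps^{n-m}$ we get $y_nx_m-x_ny_m=y_{n-m}$. It is thus enough to show that $|y_k|_p=|ky|_p$ for $k\ge1$. By the binomial theorem,
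$$\frac{y_k}{ky}=x^{k-1}+\sum_{1\le j<k/2}\binom{k-1}{2j}x^{k-1-2j}D^j\,\frac{y^{2j}}{2j+1}.$$
Every term of the sum lies in $p\Z_p$, because $p^{2j}$ divides $y^{2j}$ and exceeds $2j+1$. As $p\nmid x$, the right-hand side is a unit of $\Z_p$.
\end{proof}

Let $N\ge1$. By Lemma \ref{iso}, the $p^N$ fractions $y_n/x_n$ with $p^N\le n<2p^N$ lie in $y\Z_p$ (take $m=0$) and are pairwise incongruent modulo $p^Ny\Z_p$. They therefore represent all the $p^N$ classes of $y\Z_p/p^Ny\Z_p$, and one of them is congruent to $\beta$. For this index $n$, take $(Q,R)=(x_n,y_n)$. Then $H\asymp\eps^n$, and
$$|Q\alpha-R|=\frac{\eps^{-n}}{|\delta|}\ll\frac1H,\qquad
|Q\beta-R|_p=\left|\beta-\frac{y_n}{x_n}\right|_p\le p^{-N}<\frac2n\ll\frac1{\log H}.$$
Since $n\ge p^N$, letting $N$ grow yields infinitely many solutions of \eqref{S2}. This proves Theorem \ref{T2}.\qed

\end{document}
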